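\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\npar}{\medskip\par\noindent\refstepcounter{theorem}\textbf{\thetheorem.}\ \ }
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dom}{\backslash}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Indinf}{\mathrm{Indinf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Det}{\mathrm{Det}}

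\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf $K$-theory, genotypes, and field norms}
\vspace{4ex}
\begin{center}
\begin{minipage}{11cm}
\footnotesize
{\bf Abstract:} Let $P$ be a finite $p$-group, where $p$ is an odd prime. Bouc has identified the genome of $P$ with the $p$-torsion subgroup of $K_1(\Q P)$, expressed the action of bisets on it by transfers, and shown that the resulting $p$-biset functor is rational. We give a short proof of these results, based on one decomposition of a permutation bimodule into tensor products of cyclotomic fields. It shows that bisets act on the whole of $K_1(\Q P)$ by products of field norms. The facts on genetic subgroups which the original proof quotes are proved along the way.
\end{minipage}
\end{center}

\section{Introduction}
Let $p$ be an odd prime and $P$ be a finite $p$-group. The simple $\Q P$-modules are parametrized by a set $\CB$ of subgroups of $P$, called a {\em genetic basis}. The product of cyclic groups
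$$\Gamma(P)=\prod_{S\in\CB}\big(N_P(S)/S\big)$$
arose in the work of Romero \cite{romero} and of Bouc and Romero \cite{bouc-romero} on Whitehead groups. In \cite{genome}, Bouc names it the {\em genome} of $P$, and proves that it is canonically isomorphic to the $p$-torsion subgroup of $K_1(\Q P)$, that bisets act on it by explicit products of transfers, and that this makes $\Gamma$ a rational $p$-biset functor. These statements are Theorems~\ref{genome}, \ref{formula} and~\ref{rational} below.

The proof in \cite{genome} starts from the classification of simple $\Q P$-modules by genetic subgroups, quoted from Chapter~9 of \cite{book}. It develops a calculus of transfers for left free bisets, and compares transfers with determinants in two separate cases, one of them through an exact sequence of bimodules. Rationality is then derived from the transfer formula, by working out deflation and induction-inflation on double cosets.

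Our proof rests on Lemma~\ref{key}. Each genetic subgroup $S$ comes with an idempotent $e_S$ and a cyclotomic field $F_S$, and the lemma says that for any biset $U$
$$e_T\,\Q U\,e_S\cong\bigoplus_{\omega}F_T\otimes_{F_\omega}F_S\;,$$
where $\omega$ runs through certain orbits on $U$, and $F_\omega$ is a common subfield of $F_S$ and $F_T$. For the identity biset, this gives the endomorphism fields of the simple modules, the isomorphisms between these modules, and the independence of the choice of $\CB$. For a general biset, it gives the transfer formula, because the determinant of an element of $F_S$ on such a tensor product is its norm to $F_\omega$. Rationality needs no computation with bisets: the map which has to be bijective is the isomorphism of Theorem~\ref{genome} itself. Both the formula and rationality are obtained for all of $K_1(\Q P)$.

The splitting of $U$ into orbits, and the observation that only the left and right free ones contribute, are taken from \cite{genome}. The idempotents $e_S$ are those used by Olivieri, del R\'\i o and Sim\'on \cite{ors}. The proof that every simple module comes from a genetic subgroup is a version of Roquette's argument \cite{roquette}. Rationality of $K_1$ is close to the detection theorems of Hambleton, Taylor and Williams \cite{htw}, which we do not use. Besides basic facts on semisimple algebras, cyclotomic fields and $K_1$, the three theorems depend on a single quoted result, the textbook theorem on $p$-groups recalled in~\ref{genetic}.

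\section{Review of $K_1$}
Throughout, $p$ is odd, the groups $P$, $Q$, $C$, $D$ are finite $p$-groups, bisets are finite, and modules are finitely generated.

\npar\label{K1} The group $K_1(A)$ of a ring $A$ is generated by the classes $[M,f]$, where $f$ is an automorphism of a projective $A$-module $M$. The defining relations are $[M,ff']=[M,f]+[M,f']$ and additivity on short exact sequences of such pairs (\cite{CR}, Theorem~40.6). For a field $F$, the determinant is an isomorphism $K_1(F)\to F^\times$ (\cite{CR}, Theorem~38.32).

\npar\label{functor} All $\Q P$-modules are projective, so a $(Q,P)$-biset $U$ defines a homomorphism
$$K_1(U):K_1(\Q P)\to K_1(\Q Q)\;,\qquad [M,f]\mapsto[\Q U\otimes_{\Q P}M,\,1\otimes f]\;.$$
The construction $U\mapsto\Q U\otimes_{\Q P}(-)$ turns disjoint unions into direct sums, composition of bisets into composition of functors, and the identity biset $\Id_P$ (the set $P$) into the identity functor. Hence $P\mapsto K_1(\Q P)$ is a $p$-biset functor. The $p$-torsion subgroups ${}_pK_1(\Q P)$ form a subfunctor.

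\npar\label{cyclotomic} If $C$ is cyclic of order $n$, then $\Q C$ is a product of fields, and $C$ embeds in exactly one of them. We call this field $F_C$. It is isomorphic to $\Q(\zeta_n)$, and as a module it is the faithful simple $\Q C$-module $\Phi_C$. Its roots of unity are the elements $\pm c$ with $c\in C$, so {\em $C$ is the $p$-torsion subgroup of $F_C^\times$}. For $B\leq C$, we identify $F_B$ with the subfield generated by $B$.

\begin{lemma}\label{norm}
Let $B$ be a subgroup of index $m$ of a cyclic $p$-group $C$. Then the norm of any $a\in C$ is $\Nm_{F_C/F_B}(a)=a^m$.
\end{lemma}
\begin{proof}
We may assume that $a$ generates $C$. If $B\neq\un$, then $[F_C:F_B]=m$, so the minimal polynomial of $a$ is $X^m-a^m$, and $m$ is odd. If $B=\un$, both sides are $p$-torsion elements of $\Q^\times$, hence equal to $1$.
\end{proof}

\section{Genetic subgroups and bisets}
\npar\label{genetic} Since $p$ is odd, {\em a $p$-group whose abelian normal subgroups are all cyclic is itself cyclic} (\cite{gorenstein}, Chapter~5, Theorem~4.10). The definitions of \cite{book} and \cite{genome} therefore take the following form. For $S\leq P$, write $N_S=N_P(S)$ and $C_S=N_S/S$. The subgroup $S$ is {\em genetic} if $C_S$ is cyclic and if, for $x\in P$,
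$$S^x\cap N_S\leq S\;\Longrightarrow\;x\in N_S\;.$$
Two genetic subgroups $S$ and $T$ of $P$ are {\em linked} if some $u\in P$ satisfies
\begin{equation}
{}^uS\cap N_T\leq T\qquad\text{and}\qquad T^u\cap N_S\leq S\;.\tag{$*$}
\end{equation}

For $S$ genetic, the field $F_S=F_{C_S}$ is a direct factor of $\Q N_S$. Let $e_S$ be its identity element, and set
$$V(S)=\Indinf_{C_S}^P\Phi_{C_S}=\Q P\otimes_{\Q N_S}F_S=\Q P\,e_S\;.$$
The field $F_S$ acts on $V(S)$ by right multiplication. For any $\Q P$-module $M$, we have $\Hom_{\Q P}\big(V(S),M\big)=e_SM$, and this is an $F_S$-vector space.

\npar\label{orbits} Let $U$ be a $(Q,P)$-biset, and let $S\leq P$ and $T\leq Q$ be genetic. For each orbit $\omega=N_TuN_S$ on $U$, the set $T\dom\omega/S$ is a transitive $(C_T,C_S)$-biset. As $C_T$ and $C_S$ are abelian, all its points have the same stabilizer
$$B_\omega=\{(d,c)\in C_T\times C_S\mid d\cdot TuS=TuS\cdot c\}\;.$$
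Let $\CD(U)_{T,S}$ be the set of orbits $\omega$ for which $T\dom\omega/S$ is left and right free, i.e.\ for which both projections of $B_\omega$ are injective. For such an orbit, we view $B_\omega$ as a subgroup of both $C_T$ and $C_S$, and $F_\omega=F_{B_\omega}$ as a subfield of both $F_T$ and $F_S$.

Set ${}^uS=\{y\in Q\mid yu\in uS\}$ and $T^u=\{x\in P\mid ux\in Tu\}$. For $U=\Id_P$ these are the usual conjugates. The left and right stabilizers of $TuS$ are $({}^uS\cap N_T)T/T$ and $(T^u\cap N_S)S/S$. So $\omega\in\CD(U)_{T,S}$ if and only if $u$ satisfies~$(*)$.

\begin{lemma}\label{key}
There is an isomorphism of $(F_T,F_S)$-bimodules
$$e_T\,\Q U\,e_S\cong\bigoplus_{\omega\in\CD(U)_{T,S}}F_T\otimes_{F_\omega}F_S\;.$$
\end{lemma}
\begin{proof}
The left hand side is the direct sum, over all orbits $\omega=N_TuN_S$, of
$$e_T\,\Q\omega\,e_S=F_T\otimes_{\Q N_T}\Q\omega\otimes_{\Q N_S}F_S\;.$$
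The bimodule $\Q\omega$ is presented by the generator $u$ and the relations $yu=ux$ which hold in $\omega$, where $(y,x)\in N_T\times N_S$. The images of these pairs in $C_T\times C_S$ form $B_\omega$. So the $(F_T,F_S)$-bimodule $e_T\,\Q\omega\,e_S$ is presented by one generator $v$ and the relations
$$dv=vc\qquad\text{for }(d,c)\in B_\omega\;.$$
If $\omega\in\CD(U)_{T,S}$, this is a presentation of $F_T\otimes_{F_\omega}F_S$. If not, some relation reads $(d-1)v=0$ with $d\neq1$, or $v(c-1)=0$ with $c\neq1$. Then $v=0$, as $F_T$ and $F_S$ are fields.
\end{proof}

The next theorem is known (\cite{roquette}, and \cite{book}, Chapter~9). Its first two assertions are now the case $U=\Id_P$ of the lemma.

\begin{theorem}\label{simple}
Let $S$ and $T$ be genetic subgroups of $P$.
\begin{enumerate}
\item The module $V(S)$ is simple, with endomorphism field $F_S$.
\item $V(S)\cong V(T)$ if and only if $S$ and $T$ are linked. In that case $\CD(\Id_P)_{T,S}$ has a single element $\omega$, and $B_\omega$ is the graph of an isomorphism $\gamma_{T,S}:C_S\to C_T$.
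\item Every simple $\Q P$-module is isomorphic to $V(S)$ for some genetic subgroup~$S$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Since $S$ is genetic, $\CD(\Id_P)_{S,S}=\{N_S\}$. So $e_S\,\Q P\,e_S=F_S$. The endomorphism ring of $V(S)$ is thus a field, and $V(S)$ is simple.

2. By Lemma~\ref{key}, the space $\Hom_{\Q P}\big(V(T),V(S)\big)=e_T\,\Q P\,e_S$ is non-zero exactly when $S$ and $T$ are linked. By Assertion~1, it then has dimension~$1$ over both $F_T$ and $F_S$. So there is only one $\omega$, and $F_T=F_\omega=F_S$. Taking $p$-torsion in the multiplicative groups gives $C_T=B_\omega=C_S$.

3. Let $V$ be simple. Choose $S$ maximal among the subgroups of $P$ such that
\begin{equation}
V=\bigoplus_{x\in[P/N_P(S)]}xV^S\;.\tag{$**$}
\end{equation}
The trivial subgroup is one of them. Set $N=N_P(S)$ and $W=V^S$. Then $V\cong\Ind_N^PW$, so $W$ is a simple $\Q N$-module.

Let $A/S$ be an abelian normal subgroup of $N/S$, and let $R$ be maximal subject to $S\leq R\leq A$ and $V^R\neq0$. The $N$-conjugates $R'$ of $R$ are maximal in the same sense. The averaging projections of $W$ onto the subspaces $V^{R'}$ commute, and two distinct ones have product zero, since $V^{R'R''}=0$ for $R'\neq R''$. So the sum of the $V^{R'}$ is direct, and it equals $W$ by simplicity. Hence
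$$V=\bigoplus_{x\in[P/N_N(R)]}xV^R\;.$$
As $N_P(R)$ stabilizes $V^R$, it equals $N_N(R)$. Thus $R$ satisfies $(**)$, and $R=S$.

It follows that $A/S$ acts faithfully on every simple $\Q A$-submodule of $W$. Being abelian, it embeds in the multiplicative group of a field, so it is cyclic. By~\ref{genetic}, the group $N/S$ is cyclic, and the case $A=N$ shows that $W\cong\Phi_{N/S}$.

It remains to see that $S^x\cap N\leq S$ implies $x\in N$. Let $0\neq w\in W$. The stabilizer in $S$ of the summand $xW$ is $S\cap{}^xN$. It is contained in ${}^xS$, so it fixes $xw$. Therefore $\sum_{s\in S}sxw$ has a non-zero component in $xW$. But this vector lies in $V^S=W$, so $x\in N$.
\end{proof}

\begin{definition}
A {\em genetic basis} of $P$ is a set $\CB$ containing one genetic subgroup from each linkage class. The {\em genome} of $P$ is $\Gamma(P)=\prod_{S\in\CB}C_S$. If $\CB'$ is a second genetic basis, the {\em canonical isomorphism}
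$$\gamma_{\CB',\CB}:\prod_{S\in\CB}C_S\to\prod_{T\in\CB'}C_T$$
is the product of the maps $\gamma_{T,S}$, over the linked pairs $(T,S)\in\CB'\times\CB$.
\end{definition}

\begin{remark}
Thus $\gamma_{T,S}(a)\cdot TuS=TuS\cdot a$ for any $u$ satisfying $(*)$. In \cite{genome} the defining relation is printed as $nSx=xS'n'$. Linked subgroups need not be conjugate, so that relation has to be read in $S\dom P/S'$. It then defines the same map as ours, with $T=S'$ and $u=x^{-1}$.
\end{remark}

\section{$K$-theory and genome}
For a genetic subgroup $S$ of $P$, let $\Det_S:K_1(\Q P)\to F_S^\times$ send $[M,f]$ to the determinant of $f$ on the $F_S$-vector space $e_SM$. For $z\in F_S^\times$, let $[V(S),z]$ be the class of right multiplication by $z$ on $V(S)$.

\begin{theorem}\label{genome}
Let $p$ be an odd prime, and let $\CB$ be a genetic basis of a finite $p$-group $P$.
\begin{enumerate}
\item The map
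$$\nu_\CB:\prod_{S\in\CB}F_S^\times\to K_1(\Q P)\;,\qquad(z_S)_{S\in\CB}\mapsto\sum_{S\in\CB}[V(S),z_S]$$
is an isomorphism, with inverse $(\Det_S)_{S\in\CB}$. It restricts to an isomorphism $\Gamma(P)\to{}_pK_1(\Q P)$.
\item For any other genetic basis $\CB'$, we have $\nu_{\CB'}\circ\gamma_{\CB',\CB}=\nu_\CB$ on $\Gamma(P)$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. By Theorem~\ref{simple} and semisimplicity, $M\mapsto(e_SM)_{S\in\CB}$ is an equivalence from the category of $\Q P$-modules to the product of the categories of $F_S$-vector spaces. It takes $V(S)$ to the line $F_S$ in position $S$. The first claim now follows from~\ref{K1}, and the second from~\ref{cyclotomic}.

2. Let $S$ and $T$ be linked, and let $0\neq v\in e_T\,\Q P\,e_S$. Right multiplication by $v$ is an isomorphism $V(T)\to V(S)$, and Lemma~\ref{key} gives $\gamma_{T,S}(a)\,v=v\,a$ for $a\in C_S$. Hence $[V(T),\gamma_{T,S}(a)]=[V(S),a]$.
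\end{proof}

Together with~\ref{functor}, this gives:

\begin{corollary}
The isomorphisms $\nu_\CB$ make $P\mapsto\Gamma(P)$ a $p$-biset functor.
\end{corollary}

\section{Explicit transfer maps}
\npar\label{ver} Let $C$ and $D$ be cyclic, let $\Omega$ be a left free $(D,C)$-biset, and let $X$ be a set of representatives of the $D$-orbits on $\Omega$. For $a\in C$ and $x\in X$, write $xa=d_{a,x}\,\sigma_a(x)$ with $d_{a,x}\in D$ and $\sigma_a(x)\in X$. The {\em transfer} of $a$ is
$$\Ver_\Omega(a)=\prod_{x\in X}d_{a,x}\;.$$
The permutation $\sigma_a$ has odd order, so $\Ver_\Omega(a)$ is the determinant of $a$ on the free $\Z D$-module $\Z\Omega$. Hence $\Ver_\Omega:C\to D$ is a homomorphism, independent of $X$.

\begin{theorem}\label{formula}
Let $p$ be an odd prime, let $P$ and $Q$ be finite $p$-groups, and let $U$ be a finite $(Q,P)$-biset.
\begin{enumerate}
\item If $S\leq P$ and $T\leq Q$ are genetic and $z\in F_S^\times$, then
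$$\Det_T\big(K_1(U)[V(S),z]\big)=\prod_{\omega\in\CD(U)_{T,S}}\Nm_{F_S/F_\omega}(z)\;.$$
\item For any genetic bases of $P$ and $Q$, the $(T,S)$-component of the map $\Gamma(U):\Gamma(P)\to\Gamma(Q)$ is the homomorphism
$$N_P(S)/S\to N_Q(T)/T\;,\qquad a\mapsto\prod_{\omega\in\CD(U)_{T,S}}\Ver_{T\dom\omega/S}(a)\;.$$
\end{enumerate}
\end{theorem}
\begin{proof}
1. Since $\Q U\otimes_{\Q P}V(S)=\Q U\,e_S$, the left hand side is the determinant over $F_T$ of right multiplication by $z$ on $e_T\,\Q U\,e_S$. Apply Lemma~\ref{key}. On $F_T\otimes_{F_\omega}F_S$, the determinant of $z$ is $\Nm_{F_S/F_\omega}(z)$, by definition of the norm.

2. By Assertion~1 and Theorem~\ref{genome}, it suffices to show that $\Nm_{F_S/F_\omega}$ and $\Ver_{T\dom\omega/S}$ agree on a generator $a$ of $C_S$. Set $m=|C_S:B_\omega|$, and take $x\in T\dom\omega/S$. The elements $x,xa,\dots,xa^{m-1}$ represent the $C_T$-orbits. Right multiplication by $a$ takes each of them to the next, and the last one to $xa^m=dx$, where $d$ is the element $a^m$ of $B_\omega$, viewed in $C_T$. So the transfer of $a$ is $d$. By Lemma~\ref{norm}, so is its norm.
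\end{proof}

\begin{example}
Let $B$ be a subgroup of a cyclic group $C$, and take $S=T=\un$. For restriction and for induction there is a single orbit $\omega$, with $B_\omega=B$. The corresponding components are the norm $F_C^\times\to F_B^\times$ and the inclusion $F_B^\times\to F_C^\times$. On genomes they become $a\mapsto a^{|C:B|}$ and the inclusion of $B$ in $C$.
\end{example}

\section{Genome and Roquette category}
\npar For a $p$-biset functor $\CF$, let $\partial\CF(P)$ be the intersection of the kernels of the deflation maps $\CF(P)\to\CF(P/N)$, for $\un\neq N\trianglelefteq P$. The functor $\CF$ is {\em rational} if the map
$$\mathcal{I}_\CB=\bigoplus_{S\in\CB}\Indinf_{C_S}^P:\bigoplus_{S\in\CB}\partial\CF(C_S)\to\CF(P)$$
is bijective for every $P$ and every genetic basis $\CB$ of $P$.

\begin{theorem}\label{rational}
For odd $p$, the $p$-biset functors $P\mapsto K_1(\Q P)$ and $\Gamma$ are rational.
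\end{theorem}
\begin{proof}
Let $C\neq\un$ be cyclic, and let $Z$ be its subgroup of order $p$. Every proper deflation factors through $\Def_{C/Z}^C$, which is induced by the first projection of $\Q C=\Q(C/Z)\times F_C$. So $z\mapsto[F_C,z]$ identifies $F_C^\times$ with $\partial K_1(\Q C)$, and $C$ with $\partial\Gamma(C)$. The same holds trivially for $C=\un$.

By definition of $V(S)$, the map $\Indinf_{C_S}^P$ sends $[F_S,z]$ to $[V(S),z]$. Thus, for both functors, $\mathcal{I}_\CB$ is the isomorphism $\nu_\CB$ of Theorem~\ref{genome}.
\end{proof}

It is known that a $p$-biset functor is rational if and only if it comes from an additive functor on the Roquette category $\mathcal{R}_p$, whose value at the edge $\partial P$ is then $\partial\CF(P)$ (\cite{roquette-category}, Section~3). So Theorem~\ref{rational} can be restated as follows.

\begin{corollary}
For odd $p$, the functor $\Gamma$ factors through an additive functor $\overline{\Gamma}$ on $\mathcal{R}_p$. One has $\overline{\Gamma}(\partial P)=\partial\Gamma(P)$ for all $P$, and $\overline{\Gamma}(\partial C)\cong C$ when $C$ is cyclic.
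\end{corollary}

\end{document}
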